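\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\cY}{\mathcal{Y}}
\newcommand*{\bx}{\mathbf{x}}
\newcommand*{\by}{\mathbf{y}}
\newcommand*{\Hmax}{H_{\mathrm{max}}}
\newcommand*{\Hmin}{H_{\mathrm{min}}}
\newcommand*{\eps}{\varepsilon}

\DeclareMathOperator{\ExpE}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{On the Smooth Entropy of Independent Experiments:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  How far can the smooth entropies of $n$ independent experiments be
  from their Shannon entropy?  Holenstein and Renner gave an explicit
  answer which allows side information and depends only on $n$, the
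  error probability, and the size of the alphabet.  We give a short
  proof of their theorem, with the same constants and in the same
  generality.  It rests on a single elementary variance bound, applied
  to exponentially tilted distributions.  The proof also yields a
  larger error exponent, whose leading constant is optimal for large
  alphabets.
\end{abstract}

\section{Introduction}

\subsection{Smooth entropies}

The smooth max-entropy measures the space needed to store the outcome
of an experiment, and the smooth min-entropy measures the number of
almost uniform bits which the outcome can supply~\cite{RenWol05}.  We
use the definitions of~\cite{HolRen11}.  Throughout, $\cX$ is a finite
set, $\cY$ is finite or countable, and $\log$ is taken to base~$2$.
For a distribution $P_{XY}$ on $\cX \times \cY$, we write
$\cB^\eps(P_{XY})$ for the set of nonnegative functions $Q$ with
$\sum_{x,y} |P_{XY}(x,y) - Q(x,y)| \leq \eps$.

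\begin{definition}
  The \emph{$\eps$-smooth max- and min-entropies} of $X$ given $Y$ are
  \begin{align*}
    \Hmax^\eps(X|Y)
    &:= \inf_{Q \in \cB^\eps(P_{XY})} \; \sup_{y \in \cY} \;
        \log \bigl| \supp Q(\cdot,y) \bigr| \ , \\
    \Hmin^\eps(X|Y)
    &:= \sup_{Q \in \cB^\eps(P_{XY})} \; \inf_{y \in \supp P_Y} \;
        \min_{x \in \cX} \; \log \frac{P_Y(y)}{Q(x,y)} \ .
  \end{align*}
\end{definition}

\subsection{Contributions of this paper}

Our aim is a simpler proof of the main theorem of Holenstein and
Renner.  The factors in the statement need not be identical.

\begin{theorem}[{\cite[Theorem~1]{HolRen11}}] \label{thm:smooth}
  Let $P_{X^nY^n} = P_{X_1Y_1} \times \dots \times P_{X_nY_n}$, where
  each factor is a distribution on $\cX \times \cY$.  Let
  $\delta \geq 0$ and
  \begin{equation} \label{eq:eps}
    \eps := 2^{-\frac{n\delta^2}{2\log^2(|\cX|+3)}} \ .
  \end{equation}
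  Then
  \begin{align*}
    \Hmax^\eps(X^n|Y^n) &\leq H(X^n|Y^n) + n\delta \ , \\
    \Hmin^\eps(X^n|Y^n) &\geq H(X^n|Y^n) - n\delta \ .
  \end{align*}
\end{theorem}

As in~\cite{HolRen11}, this is deduced from a bound on the probability
of atypical sequences.  The last sentence of the next theorem is their
Theorem~2.  The two displayed bounds are stronger, and they are what
our argument produces directly.

\begin{theorem} \label{thm:tails}
  In the setting of Theorem~\ref{thm:smooth}, put
  $v := (1 + \frac12 \ln|\cX|)^2$ and $\eta := \delta \ln 2$, and draw
  $(\bx,\by)$ from $P_{X^nY^n}$.  Then
  \begin{align}
    \Pr\bigl[-\log P_{X^n|Y^n}(\bx|\by) \geq H(X^n|Y^n) + n\delta\bigr]
    &\leq e^{-\frac{n\eta^2}{2(v+\eta)}} \ , \label{eq:upper} \\
    \Pr\bigl[-\log P_{X^n|Y^n}(\bx|\by) \leq H(X^n|Y^n) - n\delta\bigr]
    &\leq e^{-\frac{n\eta^2}{2v}} \ . \label{eq:lower}
  \end{align}
  If $\delta \leq \log|\cX|$, both probabilities are at most the
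  number $\eps$ in~\eqref{eq:eps}.
\end{theorem}

For $0 < \delta \leq \log|\cX|$, the exponents in \eqref{eq:upper}
and~\eqref{eq:lower} exceed that of~\eqref{eq:eps} by a factor which
tends to $4/\ln 2 \approx 5.77$ as $|\cX| \to \infty$.
Section~\ref{sec:products} contains complete proofs of both theorems.
Section~\ref{sec:tightness}, on which these proofs do not depend,
shows that the leading term of $v$ cannot be lowered.

\subsection{Related work and proof technique}

By Chernoff's method~\cite{Cherno52}, the task is to bound the moment
generating function of $Z = -\ln P_{X|Y}(X|Y)$.  The difficulty is
that $Z$ has no upper bound in terms of $|\cX|$.  Holenstein and
Renner apply Jensen's inequality to the remainder $z^t - t\ln z - 1$,
after shifting its argument by~$3$.  This takes three auxiliary
calculus lemmas, which give the monotonicity of the remainder, a
region where it is concave, and a quadratic estimate for it.  Theirs
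is the simplest earlier proof we know of Theorem~\ref{thm:smooth} as
stated.  Tomamichel, Colbeck and Renner~\cite{ToCoRe09} treat quantum
side information, with other constants, by a similar analysis of the
same remainder.  Without side information, Skorski~\cite{Skorsk17} and
Zhao~\cite{Zhao20} obtain related bounds by solving non-convex
optimization problems over distributions.

We follow instead the textbook proof of Hoeffding's
lemma~\cite[Lemma~2.2]{BoLuMa13}, in which the second derivative of
$\ln \ExpE[e^{tZ}]$ is recognized as a variance under a tilted
distribution.  Fradelizi, Madiman and Wang~\cite{FrMaWa16} used this
idea for the information content of log-concave densities;
see~\cite{MelPal21} for a version covering discrete distributions.
When $Y$ is absent, their method can be combined with the bound
$\Var(Z) \leq \frac14 \ln^2(|\cX|-1) + 1$, which Reeb and
Wolf~\cite{ReeWol15} proved using Lagrange multipliers.  This gives
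\eqref{eq:upper} and~\eqref{eq:lower} for that case, with a somewhat
smaller~$v$.  When $Y$ is present, this combination does not apply
directly, since the normalization of the tilted conditional
distribution depends on~$y$.  Bounds on the variance itself in the
presence of side information are also known.  Tan and
Tan~\cite{TanTan26} recently derived such bounds, even for quantum
states, using an exponential moment as we do.

The simplification comes from retaining only two properties of $Z$,
both already used in~\cite{HolRen11}:
\[
  Z \geq 0 \qquad \text{and} \qquad \ExpE[e^Z] \leq |\cX| \ .
\]
They bound the variance by the triangle inequality
(Lemma~\ref{lem:variance}), and, up to a rescaling of $Z$, they are
preserved by tilting (Lemma~\ref{lem:mgf}).  So there is no remainder
function to analyze and no optimization problem to solve, and the side
information needs no separate treatment.  The remaining steps, from
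the moment bound to the tails and from there to smooth entropies, are
the standard ones of~\cite{HolRen11}.  We include them in full.

\section{Smooth entropies of product distributions} \label{sec:products}

\subsection{The probability of atypical sequences}

In the following two lemmas, $d \geq 1$ and
$v := (1 + \frac12 \ln d)^2$.

\begin{lemma} \label{lem:variance}
  If $Z \geq 0$ and $\ExpE[e^Z] \leq d$, then $\Var(Z) \leq v$.
\end{lemma}

\begin{proof}
  Let $a := \ln d$.  We have $Z \geq 0$, and
  $Z - a \leq e^{(Z-a)/2}$ because $2u \leq e^u$ for all real $u$.
  Hence
  \[
    \bigl|Z - \tfrac{a}{2}\bigr| \leq \tfrac{a}{2} + e^{(Z-a)/2} \ .
  \]
  The last term has $L_2$-norm at most $1$, so
  $\sqrt{\Var(Z)} \leq \|Z - \frac{a}{2}\|_2 \leq \frac{a}{2} + 1$.
\end{proof}

\begin{lemma} \label{lem:mgf}
  If $Z \geq 0$ and $\ExpE[e^Z] \leq d$, then
  \[
    \ln \ExpE\bigl[e^{t(Z - \ExpE[Z])}\bigr] \leq
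    \begin{cases}
      \frac{v t^2}{2}      & \text{for $t \leq 0$,} \\[1ex]
      \frac{v t^2}{2(1-t)} & \text{for $0 \leq t < 1$.}
    \end{cases}
  \]
\end{lemma}

\begin{proof}
  Let $f(s) := \ln \ExpE[e^{sZ}]$ for $s \leq 1$, so that $f(0) = 0$
  and $f(1) \leq \ln d$.  Write $\ExpE_s$ and $\Var_s$ for mean and
  variance under the tilted distribution, which has density
  $e^{sZ - f(s)}$ with respect to the original one.  For $s < 1$ we
  may differentiate under the expectation, as $\ExpE[e^Z]$ is finite,
  and we get $f'(s) = \ExpE_s[Z]$ and $f''(s) = \Var_s(Z)$.  In
  particular, the continuous function $f$ is nondecreasing and convex.
  By convexity in the first line and monotonicity in the second,
  \begin{align*}
    \ln \ExpE_s\bigl[e^{Z}\bigr]
      &= f(s+1) - f(s) \leq f(1) - f(0) \leq \ln d
      && (s \leq 0) \ , \\
    \ln \ExpE_s\bigl[e^{(1-s)Z}\bigr]
      &= f(1) - f(s) \leq f(1) - f(0) \leq \ln d
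      && (0 \leq s < 1) \ .
  \end{align*}
  Thus Lemma~\ref{lem:variance} applies under the tilted distribution,
  to $Z$ and to $(1-s)Z$ respectively.  It gives $f''(s) \leq v$ for
  $s \leq 0$, and $f''(s) \leq v/(1-s)^2$ for $0 \leq s < 1$.

  The quantity to be bounded is $f(t) - t f'(0)$.  For $t \leq 0$ it
  is at most $vt^2/2$ by Taylor's theorem.  For $0 \leq s \leq t < 1$,
  one integration gives
  $f'(s) - f'(0) \leq \frac{vs}{1-s} \leq \frac{vs}{1-t}$, and
  integrating this over $s \in [0,t]$ completes the proof.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:tails})]
  Let $d := |\cX|$.  The random variables
  $Z_i := -\ln P_{X_i|Y_i}(x_i|y_i)$ are independent and nonnegative,
  and
  \[
    \ExpE[e^{Z_i}] = \sum_{(x,y) \in \supp P_{X_iY_i}} P_{Y_i}(y)
    \leq d \ .
  \]
  With $S := \sum_{i=1}^n (Z_i - \ExpE[Z_i])$, the events in
  \eqref{eq:upper} and~\eqref{eq:lower} are $S \geq n\eta$ and
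  $S \leq -n\eta$.  Markov's inequality, independence and
  Lemma~\ref{lem:mgf} give
  \begin{align*}
    \Pr[S \geq n\eta]
      &\leq \ExpE\bigl[e^{t(S - n\eta)}\bigr]
       \leq e^{n(\frac{vt^2}{2(1-t)} - t\eta)}
       = e^{-\frac{n\eta^2}{2(v+\eta)}}
      && \text{for } t = \tfrac{\eta}{v+\eta} \ , \\
    \Pr[S \leq -n\eta]
      &\leq \ExpE\bigl[e^{t(S + n\eta)}\bigr]
       \leq e^{n(\frac{vt^2}{2} + t\eta)}
       = e^{-\frac{n\eta^2}{2v}}
      && \text{for } t = -\tfrac{\eta}{v} \ .
  \end{align*}

  Now let $\delta \leq \log d$, that is, $\eta \leq \ln d$, and put
  $L := \ln(d+3)$.  Since $\eps = \exp(-\frac{n\eta^2 \ln 2}{2L^2})$,
  it remains to check that $v + \eta \leq L^2/\ln 2$.  From
  $(d+3)^2 \geq 12d$ we get $L \geq \frac12(\ln d + \ln 12)$.  This
  implies $L^2 \geq v$, as $\ln 12 > 2$, and
  $L^2 \geq \ln d \cdot \ln 12$, by the inequality of arithmetic and
  geometric means.  Therefore
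  \[
    v + \eta \leq \Bigl(1 + \frac{1}{\ln 12}\Bigr) L^2
    < 1.41\, L^2 < \frac{L^2}{\ln 2} \ . \qedhere
  \]
\end{proof}

\subsection{From typical sequences to smooth entropies}

\begin{proof}[Proof (of Theorem~\ref{thm:smooth})]
  Write $H := H(X^n|Y^n)$, so that $0 \leq H \leq n\log|\cX|$.  If
  $\delta > \log|\cX|$, the choice $Q = P_{X^nY^n}$ proves both
  claims, because it shows that the smooth max-entropy is at most
  $n\log|\cX|$ and that the smooth min-entropy is nonnegative.

  Otherwise, obtain $Q_1$ from $P_{X^nY^n}$ by setting it to zero
  wherever $P_{X^n|Y^n}(\bx|\by) < 2^{-H-n\delta}$, and obtain $Q_2$
  by setting it to zero wherever
  $P_{X^n|Y^n}(\bx|\by) > 2^{-H+n\delta}$.  By
  Theorem~\ref{thm:tails}, the mass removed is at most $\eps$ in each
  case, so $Q_1, Q_2 \in \cB^\eps(P_{X^nY^n})$.  For every $\by$, the
  support of $Q_1(\cdot,\by)$ has at most $2^{H+n\delta}$ elements,
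  since each of them has conditional probability at least
  $2^{-H-n\delta}$.  This bounds the max-entropy.  The min-entropy is
  bounded because $Q_2(\bx,\by) \leq 2^{-H+n\delta} P_{Y^n}(\by)$ for
  all $\bx$ and $\by$.
\end{proof}

The same truncation shows that the two inequalities of
Theorem~\ref{thm:smooth} remain true when $\eps$ is replaced by the
right-hand sides of \eqref{eq:upper} and~\eqref{eq:lower},
respectively.

\section{On the Tightness of the Constant} \label{sec:tightness}

The example from~\cite[Section~3]{HolRen11} shows that $v$ is optimal
up to a factor $1 + O(1/\ln|\cX|)$.

\begin{theorem}
  Let $|\cX| \geq 3$ and $w > 0$.  Suppose that \eqref{eq:upper}
  or~\eqref{eq:lower} holds with $w$ in place of $v$ for all $n$, all
  $\delta \geq 0$, and all product distributions.  Then
  $w \geq \frac14 \ln^2(|\cX|-1)$.
\end{theorem}

\begin{proof}
  Let $Y_i$ be constant, and let $P_{X_i}$ give probability $\frac12$
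  to one symbol and share the rest equally among the others.  Then the
  sum $S$ in the proof of Theorem~\ref{thm:tails} consists of $n$
  independent terms, each uniform on $\{-\sigma,\sigma\}$, where
  $\sigma := \frac12 \ln(|\cX|-1)$.  Fix $c > 0$, take
  $\eta = c\sigma/\sqrt{n}$, and let $n \to \infty$.  By the central
  limit theorem, either hypothesis gives
  $\Pr[N \geq c] \leq e^{-c^2\sigma^2/(2w)}$ for a standard normal
  variable~$N$.  As $c \to \infty$ we have
  $\ln \Pr[N \geq c] \sim -c^2/2$, and hence $w \geq \sigma^2$.
\end{proof}

\begin{thebibliography}{FMW16}

\bibitem[BLM13]{BoLuMa13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\newblock \emph{Concentration Inequalities: A Nonasymptotic Theory of
  Independence}.
\newblock Oxford University Press, 2013.

\bibitem[Che52]{Cherno52}
H.~Chernoff.
\newblock A measure of asymptotic efficiency for tests of a hypothesis
  based on the sum of observations.
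\newblock \emph{Ann. Math. Statist.}, 23:493--507, 1952.

\bibitem[FMW16]{FrMaWa16}
M.~Fradelizi, M.~Madiman, and L.~Wang.
\newblock Optimal concentration of information content for log-concave
  densities.
\newblock In \emph{High Dimensional Probability VII}, 2016.
\newblock arXiv:1508.04093.

\bibitem[HR11]{HolRen11}
T.~Holenstein and R.~Renner.
\newblock On the randomness of independent experiments.
\newblock \emph{IEEE Trans. Inform. Theory}, 57(4), 2011.
\newblock Numbering refers to arXiv:cs/0608007 (2006).

\bibitem[MP21]{MelPal21}
J.~Melbourne and G.~Palafox-Castillo.
\newblock A discrete complement of Lyapunov's inequality and its
  information theoretic consequences.
\newblock arXiv:2111.06997, 2021.

\bibitem[RW05]{RenWol05}
R.~Renner and S.~Wolf.
\newblock Simple and tight bounds for information reconciliation and
  privacy amplification.
\newblock In \emph{Advances in Cryptology, ASIACRYPT 2005}.

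\bibitem[RW15]{ReeWol15}
D.~Reeb and M.~M. Wolf.
\newblock Tight bound on relative entropy by entropy difference.
\newblock \emph{IEEE Trans. Inform. Theory}, 61(3), 2015.
\newblock arXiv:1304.0036.

\bibitem[Sko17]{Skorsk17}
M.~Skorski.
\newblock Entropy of independent experiments, revisited.
\newblock arXiv:1704.09007, 2017.

\bibitem[TCR09]{ToCoRe09}
M.~Tomamichel, R.~Colbeck, and R.~Renner.
\newblock A fully quantum asymptotic equipartition property.
\newblock \emph{IEEE Trans. Inform. Theory}, 55(12), 2009.
\newblock arXiv:0811.1221.

\bibitem[TT26]{TanTan26}
M.~S. Tan and E.~Y.-Z. Tan.
\newblock Fully quantum fidelity-based entropic continuity bounds.
\newblock arXiv:2610.25299, 2026.

\bibitem[Zha20]{Zhao20}
Y.~Zhao.
\newblock An optimal uniform concentration inequality for discrete
  entropies on finite alphabets in the high-dimensional setting.
\newblock arXiv:2007.04547, 2020.

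\end{thebibliography}

\end{document}
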